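\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\lrar}{\longrightarrow}

\begin{document}
\baselineskip=16pt

\title[Parabolic Chern character by sorting]{The Chern character of a parabolic bundle, by sorting subsheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Iyer and Simpson which expresses the Chern character of a locally abelian parabolic bundle as a weighted average over its constituent bundles. After a twist, the constituents become subsheaves of one vector bundle on the root stack. We sort these subsheaves by repeatedly replacing two of them by their sum and their intersection. The result is an integral identity in the Grothendieck group of vector bundles, whose Chern character is the formula.
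\end{abstract}

\maketitle

\section{Introduction}

The notion of parabolic bundle goes back to Mehta and Seshadri \cite{MS} for curves, and to Maruyama and Yokogawa \cite{MY} in higher dimension. We use the version with one index for each component of a normal crossing divisor $D=D_1+\ldots+D_m$ on a smooth variety $X$, as in \cite{Mo}, \cite{IS1}. Once a denominator $n$ is fixed, a \textit{parabolic bundle} $F$ is an increasing family of vector bundles $F_{[a]}$, $a\in\Z^m$, in which adding $n$ to $a_i$ has the effect of twisting by $D_i$. It is \textit{locally abelian} if it splits locally into pieces of rank one.

By work of Biswas \cite{Bi}, Borne \cite{Bo1}, \cite{Bo2} and Iyer--Simpson \cite{IS1}, such an $F$ corresponds to a vector bundle $E$ on a Deligne--Mumford stack $\pi:Z\to X$, where each $D_i$ acquires an $n$-th root $R_i$. One defines $\ch(F):=\pi_*\ch(E)$. Iyer and Simpson \cite{IS2} computed this class in terms of the bundles $F_{[a]}$, and the purpose of this note is to give a simpler proof of their result. Put
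$$
I:=\{0,\ldots,n-1\}^m,\qquad aD:=\sum_{i=1}^m a_iD_i,\qquad aR:=\sum_{i=1}^m a_iR_i .
$$

\begin{theorem}[{Iyer--Simpson \cite[Theorem 1.1]{IS2}}]\label{formula}
Suppose $X$ is a smooth variety, or a smooth DM-stack, and $F$ is a locally abelian parabolic bundle on $(X,D)$ with denominator $n$. Then, in the rational Chow ring of $X$,
\begin{equation}\label{average}
\ch(F)=\frac{\sum_{a\in I}e^{-aD/n}\,\ch(F_{[a]})}{\sum_{a\in I}e^{-aD/n}} .
\end{equation}
\end{theorem}

The idea is easiest to describe for one divisor. The $n$ bundles $(\pi^*F_{[a]})(-aR)$ are subsheaves of $E$. On each local rank one summand of $E$, they vanish along $R$ to the orders $0,1,\ldots,n-1$, arranged in a way which depends on the summand (Lemma \ref{local}). Replacing two subsheaves by their sum and their intersection puts two of these numbers in increasing order, on all summands at once, and does not change the sum of the Chern characters. A fixed sequence of such steps sorts every permutation, and so turns our subsheaves into $E,E(-R),\ldots,E(-(n-1)R)$ (Lemma \ref{sort}). This gives \eqref{average} with its denominator cleared. For several divisors, one sorts each index in turn.

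The proof in \cite[\S\S 3--5]{IS2} first establishes that $\ch(F)$ depends only on the classes $\ch(F_{[a]})$. This uses parabolic bundles on a tower of intermediate stacks, a decomposition by characters on the gerbe over a divisor, and a descending induction on elementary transformations which keeps track of the classes of sheaves supported on that gerbe. The formula is then obtained by comparing two auxiliary parabolic bundles \cite[Corollary 5.7]{IS2}. The choice of these two bundles is what we borrow: they correspond to the two sides of our identity \eqref{K}. The other steps are not needed, and the invariance statement becomes a corollary.

We know of no other proof of Theorem \ref{formula} in this generality. Taher \cite{Ta} and Donagi--Pantev \cite[\S 2.2]{DP} take the formula as their starting point. For a smooth curve in a surface, Liu and Shen \cite[\S 3]{LS} obtain numerical formulas of the same kind. They use the inclusion $\pi^*\pi_*E\subset E$, which is the case $a=0$ of the inclusions above, then filter the quotient and apply the Riemann--Roch theorem for stacks. The combinatorial device we use is classical. A fixed sequence of comparisons which sorts all inputs is a \textit{sorting network} \cite[\S 5.3.4]{Kn}, and replacing a pair by its join and meet is known in combinatorics as uncrossing. For sorting in lattices and its relation with modular functions, see Gerlach \cite{Ge} and Pinelis \cite{Pi}.

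In \S 2 we recall the definitions which enter into the statement. The proof occupies \S 3 and \S 4, and \S 5 illustrates it on sums of line bundles.

\section{Parabolic bundles}

We work over an algebraically closed field of characteristic zero. Let $X$ be a smooth variety, or a smooth separated DM-stack of finite type, and let $D_1,\ldots,D_m$ be smooth divisors which cross transversally. The word ``locally'' refers to the \'etale topology, so that Zariski coverings are allowed in particular. Inequalities and integer parts of multi-indices are taken coordinate by coordinate.

\subsection{Definition}

A \textit{parabolic bundle with denominator $n$} consists of vector bundles $F_{[a]}$ on $X$ for $a\in\Z^m$, with compatible inclusions $F_{[a]}\subset F_{[b]}$ for $a\leq b$, such that $F_{[a+nb]}=F_{[a]}(bD)$ compatibly with the inclusions. The symbol $[a]$ stands for the weight $a/n$. For $h\in\Z^m$, the parabolic line bundle $\cO(hD/n)$ is given by
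$$
\cO(hD/n)_{[a]}:=\cO_X\big(\lfloor (a+h)/n\rfloor D\big).
$$
We call $F$ \textit{locally abelian} if it is locally isomorphic to a direct sum of parabolic line bundles of this form.

\subsection{Bundles on the root stack}

Let $\pi:Z=X\langle\frac{D_1}{n},\ldots,\frac{D_m}{n}\rangle\to X$ be the root stack \cite{Ca}, \cite[\S 2.2]{IS1}. Over a chart ${\rm Spec}\,A$ on which $D_i$ has equation $z_i$, it is the quotient stack of the spectrum of
$$
B=A[u_1,\ldots,u_m]/(u_1^n-z_1,\ldots,u_m^n-z_m)
$$
by the group $\mu_n^m$, which scales the $u_i$. The stack $Z$ is smooth, and $\pi$ is proper and is an isomorphism over $X-D$. The equations $u_i=0$ define Cartier divisors $R_i$ with $nR_i=\pi^*D_i$.

For $b\in\Z^m$, the $A$-module $u^{-b}B$ is free on the monomials $u^c$ with $-b_i\leq c_i<n-b_i$. The only invariant one is $z^{-\lfloor b/n\rfloor}$, so
\begin{equation}\label{push}
\pi_*\cO_Z(bR)=\cO_X(\lfloor b/n\rfloor D).
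\end{equation}

The definition of $\ch(F)$ rests on the following correspondence \cite[Lemma 2.3]{IS1}, \cite{Bo1}, \cite{Bo2}: the functor $E\mapsto F$ given by
\begin{equation}\label{corr}
F_{[a]}=\pi_*(E(aR))
\end{equation}
is an equivalence from vector bundles on $Z$ to locally abelian parabolic bundles on $(X,D)$ with denominator $n$. The functor commutes with \'etale base change, so the case of a stack $X$ follows from that of a variety by descent. By \eqref{push} it sends $\cO_Z(hR)$ to $\cO(hD/n)$. The locally abelian condition therefore says:
\begin{equation}\label{split}
\mbox{locally over $X$, the bundle $E$ is a direct sum of line bundles $\cO_Z(hR)$.}
\end{equation}

\subsection{Chern characters}\label{chern}

We use the following standard properties of rational Chow rings of smooth DM-stacks \cite{Gi}, \cite{Vi}. Classes of positive degree are nilpotent. The Chern character is a ring homomorphism on the Grothendieck ring $K^0$ of vector bundles; it commutes with pullback and sends a line bundle $L$ to $e^{c_1(L)}$. The proper birational map $\pi$ satisfies $\pi_*1=1$ and the projection formula $\pi_*(\pi^*x\cdot y)=x\cdot\pi_*y$.

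When $F$ corresponds to $E$, its Chern character is defined, as in \cite{IS1} and \cite{IS2}, by
$$
\ch(F):=\pi_*\ch(E)\in CH^{\cdot}(X)_{\Q}.
$$

\subsection{Statement of the main identity}

We will deduce Theorem \ref{formula} from a relation which holds before taking Chern characters.

\begin{theorem}\label{identity}
Suppose $F$ is a locally abelian parabolic bundle with denominator $n$, and $E$ is the corresponding vector bundle on $Z$. Then, in $K^0(Z)$,
\begin{equation}\label{K}
\sum_{a\in I}\big[(\pi^*F_{[a]})(-aR)\big]=\sum_{a\in I}\big[E(-aR)\big].
\end{equation}
\end{theorem}

\section{Sorting the constituent bundles}

Theorem \ref{identity} is the conjunction of the two lemmas of this section.

\begin{definition}
Suppose $E$ is a vector bundle on $Z$. A family of subsheaves $V_a\subset E$, $a\in I$, is {\em shuffled} if locally there are a decomposition $E=\bigoplus_sL_s$ into line bundles and permutations $\sigma_{s,i}$ of $\{0,\ldots,n-1\}$ such that, as subsheaves of $E$,
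\begin{equation}\label{shuffled}
V_a=\bigoplus_s L_s\Big(-\sum_{i=1}^m\sigma_{s,i}(a_i)R_i\Big)\qquad\mbox{for all } a\in I.
\end{equation}
\end{definition}

The decompositions and permutations are not required to agree on overlaps. Note that the members of a shuffled family are locally free.

\begin{lemma}\label{local}
Suppose $F$ corresponds to $E$. Then the bundles $(\pi^*F_{[a]})(-aR)$, $a\in I$, embed in $E$ as a shuffled family.
\end{lemma}
\begin{proof}
By \eqref{corr}, adjunction gives a map $\pi^*F_{[a]}\to E(aR)$, and hence a globally defined map
$$
(\pi^*F_{[a]})(-aR)\lrar E.
$$
It is functorial in $E$, and it commutes with direct sums and with localization over $X$. By \eqref{split}, it is enough to compute it for $E=\cO_Z(hR)$. In that case, by \eqref{push}, it is the inclusion
$$
\cO_Z\big((n\lfloor (a+h)/n\rfloor-a)R\big)=E\Big(-\sum_{i=1}^m\sigma_i(a_i)R_i\Big)\subset E,
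$$
where $\sigma_i(t)$ is the remainder of $t+h_i$ modulo $n$. Each $\sigma_i$ is a permutation of $\{0,\ldots,n-1\}$.
\end{proof}

\begin{lemma}\label{sort}
Suppose $(V_a)_{a\in I}$ is a shuffled family of subsheaves of $E$. Then $\sum_{a\in I}[V_a]=\sum_{a\in I}[E(-aR)]$ in $K^0(Z)$.
\end{lemma}
\begin{proof}
Fix an index $i$. For $0\leq p<q<n$, define the \textit{step $(p,q)$} as follows. For every pair $a,b\in I$ with $a_i=p$, $b_i=q$ and $a_j=b_j$ for $j\neq i$, make the replacement
$$
(V_a,\;V_b)\ \longmapsto\ (V_a+V_b,\;V_a\cap V_b).
$$
These pairs are disjoint, and the other members of the family are left alone. This operation is defined globally on $Z$.

Let us see what it does in a local description \eqref{shuffled}. The summands of $V_a$ and $V_b$ in $L_s$ are
$$
M(-\sigma_{s,i}(p)R_i)\quad\mbox{and}\quad M(-\sigma_{s,i}(q)R_i),\qquad
M:=L_s\Big(-\sum_{j\neq i}\sigma_{s,j}(a_j)R_j\Big).
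$$
One contains the other. Their sum is given by the smaller of the numbers $\sigma_{s,i}(p)$, $\sigma_{s,i}(q)$, and their intersection by the larger. These two numbers are the same for all the pairs $a,b$. So the new family again has the form \eqref{shuffled}, the only change being that the values $\sigma_{s,i}(p)$ and $\sigma_{s,i}(q)$ are exchanged for those $s$ with $\sigma_{s,i}(p)>\sigma_{s,i}(q)$. In particular, all terms of the exact sequences
$$
0\lrar V_a\cap V_b\lrar V_a\oplus V_b\lrar V_a+V_b\lrar 0
$$
are vector bundles, and the step preserves $\sum_a[V_a]$.

Now perform the steps $(0,1),(0,2),\ldots,(0,n-1)$. Afterwards $\sigma_{s,i}(0)=0$, for every $s$ and on every chart. Continuing with $(1,2),\ldots,(1,n-1)$ gives $\sigma_{s,i}(1)=1$, and so on. After the step $(n-2,n-1)$ every $\sigma_{s,i}$ is the identity, while the $\sigma_{s,j}$ with $j\neq i$ have not changed. Do this for $i=1,\ldots,m$. In the final family, the subsheaves $V_a$ and $E(-aR)$ of $E$ agree locally by \eqref{shuffled}, so they are equal.
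\end{proof}

This proves Theorem \ref{identity}.

\section{The formula for the Chern character}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $w:=\sum_{a\in I}e^{-aD/n}$. From $nR_i=\pi^*D_i$ we get $\ch(\cO_Z(-aR))=\pi^*e^{-aD/n}$. The Chern character of \eqref{K} is therefore
$$
\pi^*\Big(\sum_{a\in I}e^{-aD/n}\,\ch(F_{[a]})\Big)=\pi^*w\cdot\ch(E).
$$
Applying $\pi_*$ and the projection formula gives
$$
\sum_{a\in I}e^{-aD/n}\,\ch(F_{[a]})=w\cdot\ch(F).
$$
The class $w$ is $n^m$ plus a nilpotent element, so we may divide by it.
\end{proof}

Since $X$ was allowed to be a stack, we also recover the invariance theorem \cite[Theorem 2.9]{IS2}.

\begin{corollary}
Suppose $X$ is a smooth DM-stack, and two locally abelian parabolic bundles $F$, $G$ on $(X,D)$ with denominator $n$ satisfy $\ch(F_{[a]})=\ch(G_{[a]})$ for all $a\in I$. Then $\ch(F)=\ch(G)$.
\end{corollary}
\begin{proof}
The right side of \eqref{average} is the same for $F$ and for $G$.
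\end{proof}

\section{Examples with sums of line bundles}

\subsection{One divisor and $n=3$}

Take $E=\cO_Z\oplus\cO_Z(R)\oplus\cO_Z(2R)$ and $V_a=(\pi^*F_{[a]})(-aR)$. Record each subsheaf by its orders of vanishing along $R$ in the three summands. The sorting runs as follows.
$$
\begin{array}{l|ccc}
 & V_0 & V_1 & V_2\\ \hline
\mbox{at the start} & (0,1,2) & (1,2,0) & (2,0,1)\\
\mbox{after step }(0,1) & (0,1,0) & (1,2,2) & (2,0,1)\\
\mbox{after step }(0,2) & (0,0,0) & (1,2,2) & (2,1,1)\\
\mbox{after step }(1,2) & (0,0,0) & (1,1,1) & (2,2,2)
\end{array}
$$
The last row is $E$, $E(-R)$, $E(-2R)$. The splitting of $E$ is used to read off the effect of the steps, but not to define them. This is why a local splitting is enough in general.

\subsection{Two divisors and $n=2$}

Take $E=\cO_Z$, so that $V_a=\cO_Z(-aR)$, and suppose $D_1$ meets $D_2$. Then $V_{(1,0)}+V_{(0,1)}$ is the ideal sheaf of $R_1\cap R_2$, which is not locally free. The proof of Lemma \ref{sort} only pairs multi-indices which differ in a single coordinate, so such a sum never occurs. For this reason the crossings of $D$ need no separate treatment.

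\end{document}
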